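\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Wall}{Wall}
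\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Limits of Arcara--Bertram stability conditions and rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the closure of the set of Arcara--Bertram stability conditions in the stability manifold of an arbitrary smooth complex projective surface. This answers a question of Vilches. The boundary points come from curves contracting to rational singularities, from $\PP^1$-fibrations, and from certain tilting bundles on rational surfaces with $K^2\ge5$. In particular, a birational morphism onto a normal projective surface gives a limiting stability condition with the full support property exactly when its target has rational singularities.
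\end{abstract}

\section*{Introduction}

Let $S$ be a smooth complex projective surface and let $N=\NS(S)_\RR$. Extending Bridgeland's work on K3 surfaces \cite{Br2}, Arcara and Bertram \cite{AB} attached to every $\beta\in N$ and every ample $\omega\in N$ a stability condition $\sigma_{\beta,\omega}$ on $D^b(S)$ with central charge
$$Z_{\beta,\omega}=-\ch_2^\beta+\frac{\omega^2}{2}\rk+\,i\,\omega.\ch_1^\beta .$$
These are points of the manifold $\Stab(S)$ of numerical stability conditions with the full support property. The limits of $\sigma_{\beta,\omega}$, as $\omega$ tends to a nef class $\lambda$, relate wall-crossing to the birational geometry of $S$. In \cite[Question 1.2]{Vi} Vilches asked for a description of the closure of the set of all $\sigma_{\beta,\omega}$ in $\Stab(S)$.

Most earlier results concern $\lambda=f^*\eta$, where $f:S\to T$ is birational and $\eta$ is ample. Limits were constructed by Bridgeland \cite{Br2} for K3 surfaces, by Toda \cite{To1,To2} for smooth $T$, by Tramel and Xia \cite{TX} for the contraction of one smooth rational curve, and by Chou \cite{Ch} for one ADE singularity. Vilches \cite[Theorem 1.3]{Vi} constructed limits for certain chains of rational curves, and pre-stability conditions when ADE configurations are also allowed. He also showed that there is no limit if $f$ contracts a smooth curve of positive genus (see \cite[Theorem 1.4]{Vi}). For non-big $\lambda$, boundary points have been studied on $\PP^1$-bundles by Uchiba \cite{Uc} and by Dutta and Vilches \cite{DV}, and on $\PP^2$ by Li \cite{Li}.

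We answer the question for all surfaces and all real nef classes. For a nef class $\lambda\ne0$ let $\Coh_\lambda$ be the category of coherent torsion sheaves $G$ with $\lambda.c_1(G)=0$. A nonzero $G\in\Coh_\lambda$ is called \emph{$\beta$-balanced} if $\ch_2^\beta(G)=0$ and $\ch_2^\beta(G')\le0$ for all subsheaves $G'\subset G$. Let $\Wall(\lambda)\subset N$ be the set of $\beta$ for which such a sheaf exists. We say that $\beta$ is \emph{$\lambda$-regular} if it does not lie in the closure of $\Wall(\lambda)$.

\begin{Theorem}\label{main1}
The central charge maps the closure of $\{\sigma_{\beta,\omega}\}$ in $\Stab(S)$ homeomorphically onto $\{Z_{\beta,\lambda}:(\beta,\lambda)\in\Omega\}$, where $\Omega$ is an open subset of $N\times\Nef(S)$. A pair $(\beta,\lambda)$ lies in $\Omega$ if and only if one of the following conditions holds.
\begin{enumerate}
\item We have $\lambda^2>0$ and $\beta$ is $\lambda$-regular.
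\item The class $\lambda$ is a positive multiple of the class of a fibre of a $\PP^1$-fibration, and $\beta$ is $\lambda$-regular.
\item We have $\lambda=0$, and there are a tilting bundle $V=\bigoplus V_i$ with pairwise non-isomorphic indecomposable summands $V_i$, real numbers $t_i>0$ and an ample class $H$ such that
$$\ch_2^\beta=\sum_i t_i\,\chi(V_i,-)\quad\text{and}\quad
\mu_{\max,H}(V(K_S))\le\beta.H<\mu_{\min,H}(V).$$
\end{enumerate}
\end{Theorem}

In the third case $S$ is rational and $K_S^2\ge5$, and this bound is attained (see Corollary \ref{degree-five} and Example \ref{quintic}). The next theorem describes the regular classes appearing in the first two cases.

\begin{Theorem}\label{main2}
Let $\lambda$ be nef and big, or a positive multiple of the class of a fibre of a $\PP^1$-fibration. Then $\lambda$-regular classes exist if and only if $H^1(Y,\cO_Y)=0$ for every effective divisor $Y$ with $\lambda.Y=0$. In that case $K_S/2+\gamma$ is $\lambda$-regular for every sufficiently small ample class $\gamma$. If $\lambda$ is big, each connected component of the set of $\lambda$-regular classes is the preimage of a product of open simplices under the map $\beta\mapsto(\beta.C)_C$, where $C$ runs through the curves with $\lambda.C=0$.
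\end{Theorem}

Together, these theorems characterize rational surface singularities in terms of stability conditions.

\begin{Corollary}\label{main3}
Let $f:S\to T$ be a birational morphism onto a normal projective surface and let $\eta$ be an ample class on $T$. Then $T$ has rational singularities if and only if, for some $\beta$, the stability conditions $\sigma_{\beta,\omega}$ converge in $\Stab(S)$ as $\omega\to f^*\eta$.
\end{Corollary}

We also deduce that the set of Arcara--Bertram stability conditions is closed precisely when $S$ contains no smooth rational curve (see Corollary \ref{closed}).

The main difficulty in constructing a limit is the support property. We reduce it to a linear inequality for semistable objects of phase $1/2$, a class of objects which Vilches observed to be independent of the polarization. For the resolution of a surface singularity, Langer \cite[Lemma 1.3]{La} bounds the slopes on the exceptional curves of a vector bundle that cannot be improved by elementary transformations. Our Lemma \ref{restriction} is a bound of this kind for complexes and non-reduced curves, and it requires no classification of the exceptional sheaves. In the opposite direction, we turn a regular class into a rigid vector bundle on every thickening of the exceptional curves. For rational singularities such bundles are provided by the tilting bundle of Van den Bergh \cite{VdB}.

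\medskip

Section 1 contains a general criterion for the existence of a limit. In Section 2 we study regular classes and prove Theorem \ref{main2}. In Section 3 we construct the limits for big classes and for $\PP^1$-fibrations. Section 4 deals with the remaining classes of square zero and finishes the proof of Theorem \ref{main1}. Applications and examples are collected in Section 5.

\subsection*{Notation}

We write $\ch^\beta=e^{-\beta}\ch$, and $\cH^i(E)$ for the cohomology sheaves of a complex $E$. We fix norms on $N$ and on the real numerical Grothendieck group, and $\|E\|$ is the norm of the class of $E$. Ample and nef classes are real, and $H$ always denotes an ample class. Curves are integral. An effective divisor $Y$ is \emph{$\lambda$-trivial} if $\lambda.Y=0$. A \emph{$\PP^1$-fibration} is a morphism onto a smooth curve whose general fibre is $\PP^1$; singular fibres are allowed. A \emph{tilting bundle} is a vector bundle $V$ which classically generates $D^b(S)$ and satisfies $\Ext^i(V,V)=0$ for $i>0$.

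\section{Limits of stability conditions}

In this section we reduce the existence of a limit to an inequality for objects of phase $1/2$. We refer to \cite{Br1} and \cite{MS} for the basic theory.

\subsection{Extension by continuity}

A number $M$ is a \emph{support constant} of $\sigma=(Z,\cP)$ if $\|E\|\le M|Z(E)|$ for all $\sigma$-semistable $E$. By definition, every point of $\Stab(S)$ has one. The map $\sigma\mapsto Z$ is a local homeomorphism. We use the following consequence of the deformation theorem \cite[Theorem 1.2]{Ba}.

\begin{itemize}
\item[(D)] Let $Q$ be a quadratic form which is non-negative on all $\sigma$-semistable objects. Let $B$ be a convex set of central charges containing $Z$, and assume that $Q$ is negative definite on $\ker Z'$ for all $Z'\in B$. Then $B$ has a continuous lift to $\Stab(S)$ passing through $\sigma$, and $Q$ is non-negative on the semistable objects of every point of the lift.
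\end{itemize}

For ample $\omega$, let $\cA_{\beta,\omega}$ be the category of complexes $E$ with cohomology in degrees $-1$ and $0$ such that $\cH^{-1}(E)$ is torsion free, $\omega.\ch_1^\beta\le0$ on all subsheaves of $\cH^{-1}(E)$, and $\omega.\ch_1^\beta>0$ on all nonzero torsion free quotients of $\cH^0(E)$. It is convenient to treat the volume as a separate parameter. So we set
$$W_{\beta,a}=\ch_2^\beta-a\rk,\qquad
Z_{\beta,a,\omega}=-W_{\beta,a}+i\,\omega.\ch_1^\beta,$$
and $\Pi=N\times\RR_{>0}\times\Amp(S)$. For $p=(\beta,a,\omega)\in\Pi$ the pair $\sigma_p=(Z_p,\cA_{\beta,\omega})$ is a point of $\Stab(S)$. It depends continuously on $p$, and all skyscraper sheaves $\cO_x$ are stable of phase $1$ (see \cite[Theorem 6.10]{MS} and \cite[Theorem 5.10]{De}). We have $\sigma_{\beta,\omega}=\sigma_{\beta,\omega^2/2,\omega}$, and the other $\sigma_p$ arise from these by rescaling the imaginary part.

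Let $\overline\Pi=N\times\RR_{\ge0}\times\Nef(S)$. We denote by $\widehat\Pi$ the set of $p\in\overline\Pi$ such that $\sigma_q$ has a limit in $\Stab(S)$ as $q\in\Pi$ tends to $p$. We call this limit $\sigma_p$. The map $p\mapsto\sigma_p$ is continuous on $\widehat\Pi$.

\begin{Lemma}\label{limit}
For $p\in\overline\Pi$ the following conditions are equivalent:
\begin{enumerate}
\item $p\in\widehat\Pi$;
\item there are $p_n\in\widehat\Pi$ tending to $p$ such that the $\sigma_{p_n}$ converge;
\item there are $p_n\in\widehat\Pi$ tending to $p$ such that the $\sigma_{p_n}$ have a common support constant.
\end{enumerate}
Moreover, $\widehat\Pi$ is open in $\overline\Pi$, and locally on $\widehat\Pi$ the $\sigma_p$ have a common support constant.
\end{Lemma}

\begin{proof}
Let $\sigma=(Z,\cP)$ have support constant $M$. Apply (D) to the form $M^2|Z|^2-\|\cdot\|^2$ and the open ball of radius $1/(2M)$ around $Z$. We get a lift $s$ of this ball onto a neighbourhood of $\sigma$, all of whose points have support constant $2M$. This gives the last assertion and the implications $(1)\Rightarrow(2)\Rightarrow(3)$.

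Assume (3), with constant $M$. For large $n$ there is a convex open neighbourhood $U$ of $p$ in $\overline\Pi$ which contains $p_n$ and on which $\|Z_q-Z_{p_n}\|<1/(2M)$. Let $s$ be the lift through $\sigma_{p_n}$. On the connected set $(U\cap\Pi)\cup\{p_n\}$ the maps $q\mapsto\sigma_q$ and $q\mapsto s(Z_q)$ lift the same map and agree at $p_n$. So they coincide, and $U\subset\widehat\Pi$.
\end{proof}

\begin{Remark}\label{shift}
Let $p=(\beta,a,\lambda)\in\widehat\Pi$. Semistability is a closed condition, so every $\cO_x$ is $\sigma_p$-semistable of phase $1$. Stability is an open condition (see \cite[Proposition 3.3]{BM}). So every $\sigma_p$-stable object has a shift which lies in $\cA_{\beta,\omega_n}$ for some sequence of ample classes $\omega_n\to\lambda$.
\end{Remark}

\subsection{Objects of phase one half}

The next lemma is essentially \cite[Lemma 3.1]{Vi}. We include the short proof.

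\begin{Lemma}\label{independence}
Along a path in $\Stab(S)$ on which $\re Z$ is constant, the categories $\cP(>\frac12)$, $\cP(\frac12)$ and $\cP(<\frac12)$ are constant.
\end{Lemma}

\begin{proof}
It is enough to compare two points of the path whose slicings $\cP,\cP'$ are at distance less than $1/8$. Let $E\in\cP(\phi)$. We claim that $E$ lies in $\cP'(>\frac12)$, $\cP'(\frac12)$ or $\cP'(<\frac12)$ according as $\phi>\frac12$, $\phi=\frac12$ or $\phi<\frac12$. This is clear if $|\phi-\frac12|\ge\frac18$. Otherwise the Harder--Narasimhan factors of $E$ for $\cP'$ have phases in $(\frac14,\frac34)$, so they give a filtration of $E$ in $\cP((0,1])$. Since $E$ is $\cP$-semistable, the first factor has $\re Z\ge0$ if $\phi\le\frac12$, and the last factor has $\re Z\le0$ if $\phi\ge\frac12$. These inequalities are strict if $\phi\ne\frac12$. This proves the claim, and the lemma follows by symmetry.
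\end{proof}

Thus these three categories for $\sigma_{\beta,a,\omega}$ do not depend on $\omega$. We denote them by $\cP_{\beta,a}(>\frac12)$, $\cP_{\beta,a}(\frac12)$ and $\cP_{\beta,a}(<\frac12)$. In particular, an object $E\in\cP_{\beta,a}(\frac12)$ lies in $\cA_{\beta,\omega}$ for \emph{every} ample $\omega$. So $\ch_1^\beta(E)$ is pseudoeffective. Since $\ch_2^\beta(E)=a\rk E$, we get
\begin{equation}\label{norm}
\|E\|\le c\,\bigl(|\rk E|+H.\ch_1^\beta(E)\bigr),
\end{equation}
where $c$ is independent of $E$ and can be chosen locally independent of $(\beta,a)$.

The following use of Bogomolov's inequality is standard (cf.\ the proof of \cite[Lemma 3.3]{Vi}).

\begin{Lemma}\label{rank}
Let $\cP$ be the slicing of $\sigma_{\beta,a,\omega}$, where $(\beta,a,\omega)\in\Pi$, and put $\kappa=\sqrt{2a\omega^2}$.
\begin{enumerate}
\item If $E\in\cP((0,\frac12])$ then $-\omega.\ch_1^\beta(\cH^{-1}(E))\ge\kappa\rk\cH^{-1}(E)$.
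\item If $E\in\cP([\frac12,1])$ then $\omega.\ch_1^\beta(\cH^{0}(E))\ge\kappa\rk\cH^{0}(E)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that the rank in question is positive. In (1) let $G$ be the maximal destabilizing subsheaf of $\cH^{-1}(E)$ for the $\omega$-slope. Then $G[1]$ is a subobject of $E$ in $\cA_{\beta,\omega}$. In (2) let $G$ be the minimal destabilizing torsion free quotient of $\cH^0(E)$, which is a quotient of $E$ in $\cA_{\beta,\omega}$. In both cases the assumption gives $W_{\beta,a}(G)\ge0$. By the Hodge index theorem and Bogomolov's inequality,
$$(\omega.\ch_1^\beta(G))^2\ge\omega^2\,\ch_1^\beta(G)^2\ge2\omega^2\rk G\cdot\ch_2^\beta(G)\ge(\kappa\rk G)^2.$$
Both assertions follow because $G$ has extremal slope.
\end{proof}

\subsection{A criterion for convergence}

\begin{Proposition}\label{criterion}
Let $(\beta,a,\lambda)\in\overline\Pi$ with $a>0$. Assume that there is $M>0$ such that
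$$\|E\|\le M\,\lambda.\ch_1^{\beta'}(E)$$
for all $(\beta',a')$ near $(\beta,a)$ and all $E\in\cP_{\beta',a'}(\frac12)$. Then $(\beta,a,\lambda)\in\widehat\Pi$.
\end{Proposition}

\begin{proof}
Put $W=W_{\beta,a}$ and $\tau=\sigma_{\beta,a,H}$, and let $\cP$ be the slicing of $\tau$. We first find $M'>0$ such that every $\tau$-semistable $E\in\cA_{\beta,H}$ satisfies
\begin{equation}\label{linear}
\|E\|\le2M\,\lambda.\ch_1^\beta(E)+M'\,|W(E)|.
\end{equation}
Fix a small $\delta>0$. If $|W(E)|\ge\delta\,H.\ch_1^\beta(E)$, the support property of $\tau$ bounds $\|E\|$ by a fixed multiple of $|W(E)|$. So \eqref{linear} holds for large $M'$.

Otherwise $W(E)=s\,H.\ch_1^\beta(E)$ with $|s|<\delta$, and we move along the numerical wall of $E$. For $u$ between $0$ and $s$ set
$$\beta_u=\beta+uH,\qquad a_u=a+(su-u^2/2)H^2\ge a.$$
Let $\tau_u$ be obtained from $\sigma_{\beta_u,a_u,H}$ by replacing $Z$ with $Z+(s-u)\im Z$. This changes neither the heart nor the semistable objects. The real part of the new central charge is
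$$-W_{\beta_u,a_u}+(s-u)H.\ch_1^{\beta_u}=-W+sH.\ch_1^\beta,$$
which is independent of $u$. As $E$ is $\tau_0$-semistable of phase $\frac12$, Lemma \ref{independence} gives $E\in\cP_{\beta_s,a_s}(\frac12)$. If $\delta$ was chosen small enough, we obtain
$$\|E\|\le M\lambda.\ch_1^\beta(E)-Ms(\lambda.H)\rk E\le M\lambda.\ch_1^\beta(E)+\tfrac12\|E\|.$$
This proves \eqref{linear}.

Now let $\omega=\lambda+tH$ with $t>0$, and put $Z=Z_{\beta,a,\omega}$. On $\cA_{\beta,H}$ we have $\lambda.\ch_1^\beta\le\im Z$. Summing \eqref{linear} over Harder--Narasimhan factors we get
\begin{equation}\label{plusminus}
\|E_\pm\|\le\pm2M\im Z(E_\pm)+M'\re Z(E_\pm)
\end{equation}
for all $E_+\in\cP((0,\frac12])$ and $E_-\in\cP((-\frac12,0])$.

Let $E$ be $\sigma_{\beta,a,\omega}$-semistable of phase in $(-\frac12,\frac12]$. By Lemma \ref{independence}, the abelian category $\cP((-\frac12,\frac12])$ is the same for $\tau$ and for $\sigma_{\beta,a,\omega}$. In this category we have an exact sequence $0\to E_+\to E\to E_-\to0$ with $E_\pm$ as above. If $\re Z(E)=0$ then $E=E_+$. Otherwise semistability of $E$ and the inequalities $0\le\re Z(E_+)\le\re Z(E)$ give
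$$\im Z(E_+)\le\frac{\re Z(E_+)}{\re Z(E)}\im Z(E)\le|Z(E)|.$$
So in both cases $\im Z(E_+)\le|Z(E)|$ and $-\im Z(E_-)\le2|Z(E)|$. By \eqref{plusminus}, $6M+M'$ is a support constant of $\sigma_{\beta,a,\omega}$. It does not depend on $t$, and Lemma \ref{limit} applies.
\end{proof}

\section{Regular classes}

Throughout this section $\lambda$ is a nonzero nef class.

\subsection{The torsion pair of a regular class}

Let $\cT_\beta\subset\Coh_\lambda$ consist of the sheaves all of whose nonzero quotients have $\ch_2^\beta>0$. Let $\cF_\beta\subset\Coh_\lambda$ consist of those all of whose nonzero subsheaves have $\ch_2^\beta<0$.

\begin{Lemma}\label{gap}
If $\beta$ is $\lambda$-regular then $(\cT_\beta,\cF_\beta)$ is a torsion pair in $\Coh_\lambda$. For every ample $H$ there is $0<\varepsilon<1$ such that for all $\beta'$ near $\beta$ we have $\cT_{\beta'}=\cT_\beta$, $\cF_{\beta'}=\cF_\beta$, and
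$$\ch_2^{\beta'}\ge\varepsilon H.c_1\ \text{ on }\cT_\beta,\qquad
\ch_2^{\beta'}\le-\varepsilon H.c_1\ \text{ on }\cF_\beta.$$
\end{Lemma}

\begin{proof}
Consider the slope $\ch_2^\beta/H.c_1$ on $\Coh_\lambda$, with value $+\infty$ on sheaves of finite length. A semistable sheaf of finite slope $s$ is $(\beta+sH)$-balanced. So for some $\varepsilon$ there are no semistable sheaves of slope in $(-2\varepsilon,2\varepsilon)$. For $\beta'$ near $\beta$ both classes $\varepsilon H\pm(\beta'-\beta)$ are ample. The assertions now follow from the existence of Harder--Narasimhan filtrations.
\end{proof}

\begin{Lemma}\label{phases}
For all $\beta\in N$ and $a>0$ we have $\cT_\beta\subset\cP_{\beta,a}(>\frac12)$ and $\cF_\beta\subset\cP_{\beta,a}(<\frac12)$. Every $\beta$-balanced sheaf in $\Coh_\lambda$ lies in $\cP_{\beta,a}(\frac12)$.
\end{Lemma}

\begin{proof}
Let $G\in\Coh_\lambda$. Let $E'\to G\to E''$ be the triangle in which $E'$ is the part of $G$ of phase $>\frac12$, or the one in which it is the part of phase $\ge\frac12$. This triangle does not depend on $\omega$, and it is a short exact sequence in every $\cA_{\beta,\omega}$. For $\omega=\lambda+tH$ we have $\omega^2\ge2t\,\lambda.H$, so Lemma \ref{rank} gives
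$$2\sqrt{at\,\lambda.H}\,\rk\cH^{-1}(E'')\le\omega.\ch_1^\beta(E'')\le\omega.c_1(G)=t\,H.c_1(G).$$
Since $\lambda.H>0$, letting $t\to0$ shows that $\cH^{-1}(E'')=0$. So $E'$ is a subsheaf of $G$ and $E''=G/E'$. On these sheaves $\re Z=-\ch_2^\beta$, and the three assertions follow from the definitions.
\end{proof}

\begin{Corollary}\label{necessary}
If $(\beta,a,\lambda)\in\widehat\Pi$ then $\beta$ is $\lambda$-regular.
\end{Corollary}

\begin{proof}
Let $M$ be a common support constant near this point. Suppose that $G\in\Coh_\lambda$ is $\beta'$-balanced for some $\beta'$ close to $\beta$. Choose $a'>0$ close to $a$. Then $G\in\cP_{\beta',a'}(\frac12)$, so $0<\|G\|\le M\omega.c_1(G)$ for all ample $\omega$ near $\lambda$. This is impossible, as $\lambda.c_1(G)=0$.
\end{proof}

\subsection{Existence of regular classes}

For a $\lambda$-regular class $\beta$, let $\cB=\langle\cF_\beta[1],\cT_\beta\rangle$ be the tilt of $\Coh_\lambda$. It is the heart of a bounded t-structure on the category of complexes in $D^b(S)$ with cohomology in $\Coh_\lambda$. By Lemma \ref{gap}, the additive function $\ch_2^\beta$ is bounded below by a positive constant on the nonzero objects of $\cB$. Hence every object of $\cB$ has finite length.

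We use the following consequence of a theorem of Takeuchi (see \cite[Theorem 1.9.15]{EGNO}).

\begin{itemize}
\item[(T)] An essentially small $\CC$-linear abelian category with finite dimensional $\Hom$ spaces, in which all objects have finite length, has an exact faithful $\CC$-linear functor to finite dimensional vector spaces.
\end{itemize}

\begin{Proposition}\label{rational}
If a $\lambda$-regular class exists, then $H^1(Y,\cO_Y)=0$ for every $\lambda$-trivial effective divisor $Y$.
\end{Proposition}

\begin{proof}
We may assume that $Y$ is nonzero and connected. Let $\beta$ be regular and let $\Phi$ be a functor on $\cB$ as in (T). The functors $h^i(G)=\Phi(H^i_\cB(G))$ form a $\delta$-functor on $\Coh(Y)$, and $h^i=0$ for $i\ne0,1$. Moreover, $h^0(G)=0$ exactly when $G\in\cF_\beta$, and $h^1(G)=0$ exactly when $G\in\cT_\beta$. We show that this $\delta$-functor is computed by a vector bundle on $Y$.

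Put $U^i(G)=h^{1-i}(G)^*$, and let $\cO_Y(1)$ be the restriction of a very ample line bundle on $S$. Since $\cO_Y$ is pure, $\cO_Y(-n)\in\cF_\beta$ for $n\gg0$. So $U^i(\cO_Y(-n))=0$ for $i>0$ and $n\gg0$. It follows that the contravariant $\delta$-functor $(U^i)_{i\ge0}$ is universal.

The functor $U^0$ is left exact. By Gabriel's description of quasi-coherent sheaves as left exact functors on $\Coh(Y)$ (see \cite[Chapters II and VI]{Ga}), we have $U^0\simeq\Hom(-,R)$ for a quasi-coherent sheaf $R$. The spaces $R_n=H^0(R(n))=U^0(\cO_Y(-n))$ are finite dimensional. Two sections of $\cO_Y(1)$ with no common zero give exact sequences
$$0\to\cO_Y(-n-1)\to\cO_Y(-n)^{\oplus2}\to\cO_Y(-n+1)\to0.$$
So $R_n^{\oplus2}\to R_{n+1}$ is surjective for $n\gg0$. Thus $\bigoplus_{n\ge0}R_n$ is finitely generated and $R$ is coherent. By Serre's vanishing theorem $(\Ext^i_Y(-,R))_{i\ge0}$ is also universal, and therefore
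$$\Ext^i_Y(G,R)\simeq h^{1-i}(G)^*\qquad\text{for all }i\ge0.$$

Take $G=\cO_x$ for a closed point $x\in Y$. As $\cO_x\in\cT_\beta$, the group $\Ext^i_Y(\cO_x,R)$ is nonzero precisely for $i=1$. So $R_x$ is nonzero, of depth one and of finite injective dimension. The ring $\cO_{Y,x}$ is Gorenstein of dimension one. Hence $R_x$ has finite projective dimension, and it is free by the Auslander--Buchsbaum formula. So $V=R\otimes\omega_Y^{-1}$ is a vector bundle of positive rank, and Serre duality on $Y$ gives
$$H^i(Y,V^*\otimes G)\simeq h^i(G).$$
For $i=0$ this shows that $V$ has no nonzero quotient in $\cF_\beta$, that is, $V\in\cT_\beta$. For $i=1$ we then get $H^1(Y,V^*\otimes V)\simeq h^1(V)=0$. In characteristic zero $\cO_Y$ is a direct summand of $V^*\otimes V$, so $H^1(Y,\cO_Y)=0$.
\end{proof}

\begin{Lemma}\label{growth}
Let $\xi\in N$. Assume that $\lambda$ is big, or that $\lambda$ is a positive multiple of the class $F$ of a fibre of a $\PP^1$-fibration and $\xi.F>0$. Then there are $c,c'>0$ such that
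$$\xi.Y-\tfrac12Y^2\ge c\,H.Y-c'$$
for all $\lambda$-trivial effective divisors $Y$.
\end{Lemma}

\begin{proof}
If $\lambda$ is big, there are finitely many $\lambda$-trivial curves and their intersection matrix is negative definite, so the assertion is clear. In the second case write $Y\equiv xF+Y'$, where $x\ge0$ and $Y'$ is an effective $\QQ$-divisor supported on the reducible fibres and missing a component of each of them. The left hand side equals $x\,\xi.F+\xi.Y'-\frac12Y'^2$. By Zariski's lemma, the intersection form is negative definite on each of the finitely many possible supports of $Y'$.
\end{proof}

\begin{Proposition}\label{existence}
Let $\lambda$ be as in Theorem \ref{main2}, and assume that $H^1(Y,\cO_Y)=0$ for all $\lambda$-trivial effective divisors $Y$. Then $K_S/2+\gamma$ is $\lambda$-regular for all sufficiently small ample $\gamma$.
\end{Proposition}

\begin{proof}
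For $\lambda$-trivial $Y\ne0$ we have $\chi(\cO_Y)=-\frac12K_S.Y-\frac12Y^2\ge1$. Combining this with Lemma \ref{growth} for $\xi=-K_S/2$, we find $\delta>0$ such that $\chi(\cO_Y)\ge\delta H.Y$ for all such $Y$.

Assume that $\gamma$ and $\delta H-\gamma$ are ample, and put $\beta=K_S/2+\gamma$. On $\Coh_\lambda$ we have $\ch_2^\beta=\chi-\gamma.c_1$. A $\beta$-balanced sheaf $G$ is pure of dimension one and has $\chi(G)=\gamma.c_1(G)>0$. So it has a nonzero section, whose image is $\cO_Y$ for some $\lambda$-trivial $Y\ne0$. Then $\chi(\cO_Y)\le\gamma.Y<\delta H.Y$, a contradiction. Thus these classes $\beta$ form an open set disjoint from $\Wall(\lambda)$.
\end{proof}

\subsection{Chambers of regular classes}

\begin{proof}[Proof of Theorem \ref{main2}]
By Propositions \ref{rational} and \ref{existence}, only the last assertion remains. Let $\lambda$ be big and let $\beta$ be $\lambda$-regular. Let $Y=C_1\cup\dots\cup C_s$ be a connected component of the union of the $\lambda$-trivial curves. By Proposition \ref{rational} each $C_j$ is isomorphic to $\PP^1$. So the Grothendieck group $G_0(Y)$ has the basis $[\cO_{C_1}],\dots,[\cO_{C_s}],[\cO_x]$.

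This is also the Grothendieck group of the finite length category of objects of $\cB$ supported on $Y$. Hence that category has $s+1$ simple objects $P_0,\dots,P_s$, and their classes form a basis. Let $m_0,\dots,m_s$ be the dual basis. Each $m_i$ is non-negative on $\cO_x$ and on $\cO_{C_j}(n)$ for $n\gg0$, and it is non-positive on $\cO_{C_j}(n)$ for $n\ll0$. If $m_i(\cO_x)$ were zero, then $m_i(\cO_{C_j}(n))$ would not depend on $n$ and $m_i$ would vanish identically. So all $m_i(\cO_x)$ are positive.

The numbers $\ch_2^{\beta'}(P_i)$ identify the space of vectors $(\beta'.C_j)\in\RR^s$ with the affine hyperplane $\sum m_i(\cO_x)y_i=1$ in $\RR^{s+1}$. Therefore the inequalities $\ch_2^{\beta'}(P_i)>0$ define an open simplex. Let $\Sigma\subset N$ be defined by these inequalities for all $Y$. It is open and convex, and it contains $\beta$.

If $\beta'\in\Sigma$, then $\ch_2^{\beta'}$ is positive on the nonzero sheaves of $\cT_\beta$ and negative on those of $\cF_\beta$. So $\beta'\notin\Wall(\lambda)$. If $\beta'$ is on the boundary of $\Sigma$, then $\ch_2^{\beta'}\ge0$ on $\cB$, with equality for some simple object. This object is either $G\in\cT_\beta$ or $G[1]$ with $G\in\cF_\beta$. Since $\cT_\beta$ is closed under quotients and $\cF_\beta$ under subsheaves, $G$ is $\beta'$-balanced. So $\Sigma$ is a connected component of the set of regular classes.
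\end{proof}

\section{Construction of the limits}

In this section $\lambda\ne0$ is nef and $\beta$ is $\lambda$-regular. We verify the hypothesis of Proposition \ref{criterion}. For $a>0$, a pair $(\beta',a')$ near $(\beta,a)$ and an object $E\in\cP_{\beta',a'}(\frac12)$ we write
$$A=\cH^{-1}(E),\quad B=\cH^0(E),\quad r=\rk B-\rk A,\quad D=\ch_1^{\beta'}(E).$$
The letter $c$ stands for positive constants which depend neither on $E$ nor on $(\beta',a')$.

\subsection{Restriction to $\lambda$-trivial divisors}

For an effective divisor $Y$ put $B_Y=\ker(B\to B(Y))$, and consider the effective cycle
$$\Gamma_Y=(\rk A)\,Y+c_1(B_Y),$$
which is supported on $Y$. The next lemma rests on a lower slope bound for one cohomology sheaf of $E\otimes^L\cO_Y$ and an upper slope bound for the other (compare the two inequalities in \cite[Lemma 1.3]{La}).

\begin{Lemma}\label{restriction}
Let $H$ and $\varepsilon$ be as in Lemma \ref{gap}. For every $\lambda$-trivial effective divisor $Y$ we have
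$$Y.D-\frac r2Y^2\ge(\varepsilon H+Y).\Gamma_Y.$$
\end{Lemma}

\begin{proof}
By Lemmas \ref{gap} and \ref{phases} we have $\Hom(\cT_\beta,E)=0=\Hom(E,\cF_\beta)$. Consider the triangle
$$E(-Y)\to E\to E_Y:=E\otimes^L\cO_Y.$$
As $A$ is torsion free, $E_Y$ has cohomology only in degrees $-1$ and $0$. We have $\cH^0(E_Y)=B\otimes\cO_Y$, and $G=\cH^{-1}(E_Y)(Y)$ fits into an exact sequence
$$0\to A(Y)/A\to G\to B_Y\to0.$$
In particular, $c_1(G)=\Gamma_Y$.

Since $\Hom(B,\cF_\beta)=\Hom(E,\cF_\beta)=0$, the sheaf $B\otimes\cO_Y$ lies in $\cT_\beta$. For $G'\in\cT_\beta$ the triangle twisted by $Y$ gives an exact sequence
$$\Hom(G',E(Y)[-1])\to\Hom(G',E_Y(Y)[-1])\to\Hom(G',E).$$
The first group is $\Hom(G',A(Y))=0$, the middle one is $\Hom(G',G)$, and the last one is zero. Hence $G\in\cF_\beta$. Lemma \ref{gap} now yields
\begin{align*}
Y.D-\frac r2Y^2&=\ch_2^{\beta'}(E_Y)
=\ch_2^{\beta'}(B\otimes\cO_Y)-\ch_2^{\beta'}(G)+Y.c_1(G)\\
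&\ge\varepsilon H.\Gamma_Y+Y.\Gamma_Y.\qedhere
\end{align*}
\end{proof}

\subsection{Big classes}

\begin{Theorem}\label{big}
If $\lambda^2>0$ and $\beta$ is $\lambda$-regular, then $(\beta,a,\lambda)\in\widehat\Pi$ for all $a>0$.
\end{Theorem}

\begin{proof}
The $\lambda$-trivial curves have a negative definite intersection matrix. So there is a $\lambda$-trivial effective divisor $Y$ such that $Y.C<0$ for all $\lambda$-trivial curves $C$ (if there are none, take $Y=0$). The class $H=m\lambda-Y$ is ample for $m\gg0$. Indeed, $\lambda$ is the sum of an ample class $H_0$ and an effective class, so $\lambda.C\ge H_0.C$ for all but finitely many curves $C$. Hence for large $m$ the class $H$ is positive on all curves and $H^2>0$, and the Nakai--Moishezon criterion for real classes \cite{CP} applies.

We use Lemma \ref{restriction} with this $H$. Note that $Y.\Gamma_Y=-H.\Gamma_Y$ and $Y^2=-H.Y$. Since $E\in\cA_{\beta',H}$, we have
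$$H.c_1(B_Y)=H.D-H.\ch_1^{\beta'}(B/B_Y)+H.\ch_1^{\beta'}(A)\le H.D.$$
So the lemma gives
$$m\lambda.D-H.D+\frac r2H.Y\ge-(1-\varepsilon)H.\Gamma_Y\ge-(1-\varepsilon)H.D-(\rk A)H.Y,$$
which can be rewritten as
$$\varepsilon H.D\le m\lambda.D+\frac{H.Y}{2}(\rk A+\rk B).$$
Letting $\omega\to\lambda$ in Lemma \ref{rank}, we also get $\sqrt{2a'\lambda^2}\,(\rk A+\rk B)\le\lambda.D$. By \eqref{norm} these two inequalities give $\|E\|\le c\,\lambda.D$, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{Fibrations by rational curves}

Now let $\lambda$ be a positive multiple of the class $F$ of a fibre of a $\PP^1$-fibration. By Tsen's theorem the generic fibre is a projective line. So there are line bundles of every degree on the fibres, and $F^\perp\subset N$ is spanned by components of fibres. If $\beta.F$ were an integer, a line bundle of that degree on a smooth fibre would be $\beta$-balanced. So there is an integer $k$ with
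$$k-1<\beta.F<k.$$

\begin{Lemma}\label{generic}
Let $\beta'$ be near $\beta$, and assume that $P\in\cA_{\beta',\omega_n}$ for a sequence of ample classes $\omega_n\to\lambda$. On the generic fibre, $\cH^{-1}(P)$ is a sum of line bundles of degree at most $k-1$, and $\cH^0(P)$ modulo torsion is a sum of line bundles of degree at least $k$. In particular,
$$\rk\cH^{-1}(P)+\rk\cH^0(P)\le c\,F.\ch_1^{\beta'}(P).$$
\end{Lemma}

\begin{proof}
Each line bundle summand of $\cH^{-1}(P)$ on the generic fibre extends to a rank one subsheaf $G\subset\cH^{-1}(P)$. We have $\omega_n.\ch_1^{\beta'}(G)\le0$, so in the limit $F.c_1(G)\le\beta'.F<k$. For $\cH^0(P)$ we argue in the same way with rank one torsion free quotients.
\end{proof}

\begin{Lemma}\label{line-bundle}
For each $a>0$ there is a line bundle $L$ with $L.F=k$ such that $L\in\cP_{\beta',a'}(>\frac12)$ for all $(\beta',a')$ near $(\beta,a)$.
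\end{Lemma}

\begin{proof}
Start with any $L$ with $L.F=k$. For $\lambda$-trivial divisors $Y\ge0$ consider
$$\ch_2^\beta(L\otimes\cO_Y)=(L-\beta).Y-\tfrac12Y^2.$$
Effective divisors of bounded degree have finitely many numerical classes. So by Lemma \ref{growth} this function attains its minimum at some $Y_0$. After replacing $L$ by $L(-Y_0)$ we have $\ch_2^\beta(L\otimes\cO_Y)\ge0$ for all such $Y$. The image of a map from $L$ to a sheaf in $\cF_\beta$ is pure, so it has the form $L\otimes\cO_Y$. Hence $\Hom(L,\cF_\beta)=0$.

Adding fibres to $L$ preserves these properties, so we may also assume that $(L-\beta)^2>2a$. For $(\beta',a')$ near $(\beta,a)$ we then have $W_{\beta',a'}(L)>0$. Moreover, $L-\beta'$ has positive square and positive degree on $F$. So $L\in\cA_{\beta',\omega}$ for every ample $\omega$.

Let $E'\to L\to E''$ be the triangle in which $E'$ is the part of $L$ of phase $>\frac12$. It is a short exact sequence in every $\cA_{\beta',\omega}$, and $E'\ne0$ because $W_{\beta',a'}(L)>0$. So $E'$ is a sheaf and we have an exact sequence
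$$0\to\cH^{-1}(E'')\to E'\to L.$$
Lemma \ref{generic} applied to $E'$ shows that $\cH^{-1}(E'')$ has degree at least $k\rk\cH^{-1}(E'')$ on the generic fibre. By the same lemma applied to $E''$, this forces $\cH^{-1}(E'')=0$. So $E'$ is a nonzero subsheaf of $L$ of degree at least $k$ on the generic fibre, and $E''=L/E'$ lies in $\Coh_\lambda$. As $\Hom(L,\cF_\beta)=0$, we have $E''\in\cT_\beta$. But $E''$ has phases $\le\frac12$, so $E''=0$ by Lemma \ref{phases}.
\end{proof}

\begin{Theorem}\label{fibration}
If $\lambda$ is a positive multiple of $F$ and $\beta$ is $\lambda$-regular, then $(\beta,a,\lambda)\in\widehat\Pi$ for all $a\ge0$.
\end{Theorem}

\begin{proof}
We begin with $a>0$. By Lemma \ref{generic} we have $\rk A+\rk B\le c\,F.D$.

Let $Y$ be one of the finitely many reducible fibres, taken with its multiplicities. For this $Y$, Lemma \ref{restriction} reads $F.D\ge\varepsilon H.\Gamma_Y$. If $C$ is a component of $Y$ then $0\le\Gamma_C\le\Gamma_Y$. So the same lemma applied to $C$ gives
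$$C.D\ge\frac r2C^2+C.\Gamma_C\ge-c\,F.D.$$
Since $Y$ is a positive combination of its components and $Y.D=F.D$, we get $|C.D|\le c\,F.D$. Therefore
\begin{equation}\label{vertical}
|\xi.D|\le c\,\|\xi\|\,F.D\qquad\text{for all }\xi\in F^\perp.
\end{equation}

Next take $L$ from Lemma \ref{line-bundle}. Comparing phases, we have $\Hom(L,E)=0$. By Serre duality $\Hom(L,E[2])^*=\Hom(B,L(K_S))$. This group vanishes by Lemma \ref{generic}, because $(L+K_S).F=k-2$. The other groups $\Hom(L,E[2j])$ vanish for degree reasons, so $\chi(L,E)\le0$. Put $\gamma=\beta'-L-K_S/2$. By the Riemann--Roch theorem,
$$\chi(L,E)=\gamma.D+r\Bigl(a'+\int_Se^{\beta'-L}\td(S)\Bigr).$$
Hence $\gamma.D\le c\,F.D$. The number $\gamma.F=\beta'.F-k+1$ is positive and bounded away from zero. So $H=x\gamma+\xi$, where $x>0$ and $\xi\in F^\perp$ are bounded. Together with \eqref{vertical}, this gives $H.D\le c\,F.D$. By \eqref{norm} and Proposition \ref{criterion}, $(\beta,a,\lambda)\in\widehat\Pi$.

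It remains to let $a$ tend to zero. Write $Z_a=Z_{\beta,a,\lambda}$, and let $M$ be a support constant of $\sigma_{\beta,1,\lambda}$. By Remark \ref{shift} and Lemma \ref{generic}, the inequality $|\rk|\le c\,|\im Z_1|$ holds for all $\sigma_{\beta,1,\lambda}$-stable objects. Using Jordan--H\"older filtrations, we see that it holds for all semistable ones. So the quadratic form
$$Q=M^2|Z_1|^2-\|\cdot\|^2+M^2\bigl(c^2(\im Z_1)^2-\rk^2\bigr)$$
is non-negative on them. On $\ker Z_a$ we have $Z_1=(1-a)\rk$, so $Q\le-\|\cdot\|^2$ there for $0\le a\le1$. By (D), the segment $\{Z_a\}_{0\le a\le1}$ lifts to a path through $\sigma_{\beta,1,\lambda}$. By uniqueness of lifts this path equals $\sigma_{\beta,a,\lambda}$ for $a>0$. So these stability conditions converge as $a\to0$, and $(\beta,0,\lambda)\in\widehat\Pi$ by Lemma \ref{limit}.
\end{proof}

\section{Classes of square zero}

Here we show that the fibre classes of the previous section are the only nonzero nef classes of square zero over which a limit exists. We then treat $\lambda=0$.

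\subsection{Nonzero classes}

We use the following part of \cite[Theorem 5.5]{De} (see also \cite[Section 10]{Br2}). Assume that all sheaves $\cO_x$ are stable of phase $1$ for $(Z,\cP)\in\Stab(S)$ and that $Z(\cO_x)=-1$. Then $\im Z=\omega.c_1-b\rk$ for an ample class $\omega$ and some $b\in\RR$.

\begin{Lemma}\label{strictly-nef}
Let $(\beta,a,\lambda)\in\widehat\Pi$. If $\lambda.C>0$ for all curves $C$ then $\lambda$ is ample.
\end{Lemma}

\begin{proof}
As $\widehat\Pi$ is open, we may move $\beta$ so that $\lambda.\beta$ is not in the countable set $\lambda.\NS(S)_\QQ$. Then every sheaf with $\lambda.\ch_1^\beta=0$ has rank zero.

Consider a $\sigma_{\beta,a,\lambda}$-stable object of phase $1$, and let $P$ be its shift given by Remark \ref{shift}. The numbers $\lambda.\ch_1^\beta(\cH^0(P))$ and $-\lambda.\ch_1^\beta(\cH^{-1}(P))$ are non-negative and their sum is zero. So both sheaves have rank zero. Thus $P$ is a torsion sheaf with $\lambda.c_1(P)=0$, and hence it has finite length. This shows that the central charges of stable objects of phase $1$ are negative integers. Every $\cO_x$ is semistable of phase $1$ with central charge $-1$, so it is stable. By the result quoted above, $\lambda$ is ample.
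\end{proof}

\begin{Proposition}\label{isotropic}
Let $(\beta,a,\lambda)\in\widehat\Pi$ with $\lambda\ne0$ and $\lambda^2=0$. Then $\lambda$ is a positive multiple of the class of a fibre of a $\PP^1$-fibration.
\end{Proposition}

\begin{proof}
Choose neighbourhoods $U$ of $\beta$ in $N$ and $U'$ of $\lambda$ in $\Nef(S)\setminus\{0\}$ with $U\times\{a\}\times U'\subset\widehat\Pi$. Let $C$ be a curve which is $\lambda'$-trivial for some $\lambda'\in U'$. There is a line bundle $G$ on $C$ with $|\ch_2^\beta(G)|\le\frac12$. It is $(\beta+sH)$-balanced for $s=\ch_2^\beta(G)/H.C$. By Corollary \ref{necessary}, $\beta+sH\notin U$. So $H.C$ is bounded, and such curves have only finitely many numerical classes, represented by $C_1,\dots,C_n$. After shrinking $U'$ we may assume that $\lambda.C_i=0$ for all $i$.

We claim that $\lambda$ is a non-negative combination of the $C_i$. If not, Farkas' lemma gives $u\in N$ with $u.\lambda<0$ and $u.C_i\ge0$ for all $i$. Adding a small ample class to $u$, we may assume that $u.C_i>0$. For small $t>0$ the class $\lambda+tH$ is ample, whereas $(\lambda+tu)^2<0$. So the segment joining them contains a class $\lambda'\in U'$ which is not ample. It is positive on all $C_i$, and hence on all curves. This contradicts Lemma \ref{strictly-nef}.

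Omitting some of the curves, we can write $\lambda=\sum x_iC_i$ with all $x_i>0$. The linear equations $(\sum y_iC_i).C_j=0$ have integer coefficients and a positive real solution. So they have a solution in positive integers. This gives an effective divisor $Y\ne0$ with $Y^2=\lambda.Y=0$. By the Hodge index theorem $Y$ is numerically a positive multiple of $\lambda$. By Corollary \ref{necessary} and Proposition \ref{rational} we have $-K_S.Y=2\chi(\cO_Y)>0$.

By the Riemann--Roch theorem, $|mY|$ has a nonzero moving part $Y'$ for large $m$. Since $Y$ and $Y'$ are nef and $Y^2=0$, we have $Y.Y'=Y'^2=0$. So $|Y'|$ has no base points, and its Stein factorization is a fibration whose general fibre $F$ is numerically proportional to $\lambda$. As $K_S.F<0$, we have $F\simeq\PP^1$.
\end{proof}

\subsection{The zero class}

\begin{Proposition}\label{zero}
We have $(\beta,0,0)\in\widehat\Pi$ if and only if condition (3) of Theorem \ref{main1} holds.
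\end{Proposition}

\begin{proof}
Suppose that $(\beta,0,0)\in\widehat\Pi$. The central charge $-\ch_2^\beta$ is real, so all phases are integers. Hence the heart $\cB$ of $\sigma_{\beta,0,0}$ is the category of semistable objects of phase $1$. Its objects have finite length, and it contains all $\cO_x$. Choose a functor $\Phi$ on $\cB$ as in (T). The homological functor $\Phi\circ H^0_\cB$ on $D^b(S)$ is of finite type. By \cite[Theorem 1.1]{BV} and duality, such a functor is isomorphic to $\Hom(V,-)$ for some $V\in D^b(S)$. So $E\in\cB$ if and only if $\Hom(V,E[i])=0$ for all $i\ne0$.

Applying this to the sheaves $\cO_x$, we see that $V$ is a vector bundle. Since $\Hom(V,\cB[i])=0$ for $i<0$, we have $H^i_\cB(V)=0$ for $i>0$. Hence $\Ext^i(V,V)=\Phi(H^i_\cB(V))=0$ for $i>0$. So $V$ lies in $\cB$ and is a projective generator of it. Resolutions by sums of copies of $V$ compute the groups $\Hom(E,E'[i])$ for $E,E'\in\cB$, and these vanish for $i\gg0$. So $\End V$ has finite global dimension and $V$ is a tilting bundle.

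Discard repeated summands and write $V=\bigoplus V_i$. If $P_i$ is the simple quotient of $V_i$ in $\cB$, then $\ch_2^\beta=\sum t_i\chi(V_i,-)$ with $t_i=\ch_2^\beta(P_i)>0$. By Serre duality $V(K_S)[2]\in\cB$. So for small $t>0$ the phases for $\sigma_{\beta,tH}$ of $V$ are close to $1$, and those of $V(K_S)$ are close to $-1$. The phases of any sheaf lie in $(-1,1]$. Hence $V$ and $V(K_S)[1]$ lie in $\cA_{\beta,H}$, which is the required condition on slopes.

Conversely, assume (3). Put $\cA=\cA_{\beta,H}$, and let $\cP$ be the slicing of $\sigma_{\beta,tH}$ for a small $t>0$. The functions $\chi(V_i,-)$ form a basis of the dual of the Grothendieck group. So we have
$$W:=W_{\beta,t^2H^2/2}=\sum t_i'\,\chi(V_i,-)\qquad\text{with }t_i'\ge t_i/2.$$
Both $V$ and $V(K_S)[1]$ lie in $\cA$. By Serre duality, $\Hom(V,E[i])=0$ for all $E\in\cA$ and $i\ne0,1$. It follows that a nonzero $E\in\cA$ has $W(E)>0$ if $\Hom(V,E[1])=0$, and $W(E)<0$ if $\Hom(V,E)=0$.

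The first case applies to every nonzero quotient of $V$ in $\cA$, because $\Ext^1(V,V)=0$. The second applies to every nonzero subobject of $V(K_S)[1]$, because $\Ext^1(V,V(K_S))=0$. Hence
$$V\in\cP(>\tfrac12),\qquad V(K_S)[1]\in\cP(\le\tfrac12).$$
Let $E$ be semistable of phase in $(\frac12,\frac32]$. Then $\Hom(V,E[i])=0$ for $i<0$. For $i>0$ we have $\Hom(V,E[i])=\Hom(E,V(K_S)[2-i])^*=0$. So all $\chi(V_i,E)$ are non-negative, and
$$\|E\|\le c\sum\chi(V_i,E)\le c'\,W(E)\le c'\,|Z_{\beta,tH}(E)|$$
with constants independent of $t$. By Lemma \ref{limit}, $(\beta,0,0)\in\widehat\Pi$.
\end{proof}

\subsection{Proof of the description of the closure}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\Omega$ be the set of $(\beta,\lambda)$ with $(\beta,\lambda^2/2,\lambda)\in\widehat\Pi$. It is open in $N\times\Nef(S)$. The coefficient of $c_1$ in $Z_{\beta,\lambda}$ is $\beta+i\lambda$. So if a sequence $\sigma_{\beta_n,\omega_n}$ converges, then so does $(\beta_n,\omega_n)$. By Lemma \ref{limit}, the map $(\beta,\lambda)\mapsto\sigma_{\beta,\lambda^2/2,\lambda}$ is therefore a homeomorphism from $\Omega$ onto the closure.

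For $\lambda\ne0$, one of the conditions (1) and (2) is necessary by Corollary \ref{necessary} and Proposition \ref{isotropic}. They are sufficient by Theorems \ref{big} and \ref{fibration}. The case $\lambda=0$ is Proposition \ref{zero}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
The class $\lambda=f^*\eta$ is nef and big, and the $\lambda$-trivial effective divisors are the exceptional ones. By the theorem on formal functions, $R^1f_*\cO_S=0$ if and only if $H^1(Y,\cO_Y)=0$ for all of them. Now apply Theorems \ref{main1} and \ref{main2}.
\end{proof}

\section{Applications and examples}

\subsection{Contractions of rational curves}

\begin{Example}
Let $\lambda$ be nef and big, and assume that all $\lambda$-trivial curves are smooth rational $(-2)$-curves. If $\beta\in\Wall(\lambda)$, then passing to a Jordan--H\"older factor we find a stable $\beta$-balanced sheaf $G$. The sheaf $G(K_S)$ is also stable and $\beta$-balanced, so
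$$-c_1(G)^2=\chi(G,G)\le\dim\Hom(G,G)+\dim\Hom(G,G(K_S))\le2.$$
Thus $c_1(G)$ is a root of the lattice spanned by these curves, and $\beta.c_1(G)=\chi(G)\in\ZZ$. Hence the limit exists, with the full support property, as soon as $\beta.\alpha\notin\ZZ$ for all roots $\alpha$. This holds for any number of singular points of types $A$, $D$ and $E$.
\end{Example}

A limit can fail to exist for every $\beta$ even when the $\lambda$-trivial curves form a tree of smooth rational curves.

\begin{Example}
On $\PP^1\times\PP^1$ take a horizontal line and four vertical lines. After blowing up general points on them, we get a $(-2)$-curve $C_0$ meeting disjoint curves $C_1,\dots,C_4$ with self-intersection numbers $-2,-2,-2,-3$. This configuration is negative definite. Let $\lambda=H+\sum x_iC_i$ be orthogonal to all $C_i$. Then all $x_i$ are positive and $\lambda$ is nef and big. The divisor $Y=2C_0+C_1+\dots+C_4$ has $Y^2=-1$ and $K_S.Y=1$. So $\chi(\cO_Y)=0$ and $H^1(Y,\cO_Y)\ne0$. Therefore $(\beta,\lambda)\notin\Omega$ for all $\beta$.
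\end{Example}

\subsection{Limits with real central charge}

Let $v$ be a real numerical class of rank one. By the Riemann--Roch theorem, there are unique $\beta\in N$ and $a\in\RR$ with $\chi(v,-)=W_{\beta,a}$. They satisfy $\ch(v)^\vee\td(S)=e^{-\beta}-a[\mathrm{pt}]$, which gives
\begin{equation}\label{euler}
\beta=c_1(v)+\tfrac12K_S,\qquad \chi(v,v)=\tfrac14K_S^2-\chi(\cO_S)-2a.
\end{equation}

\begin{Corollary}\label{degree-five}
If $(\beta,0)\in\Omega$ for some $\beta$, then $S$ is rational and $K_S^2\ge5$.
\end{Corollary}

\begin{proof}
Let $V$, $t_i$ and $H$ be as in Theorem \ref{main1}. The inequalities for slopes give $K_S.H<0$, so all plurigenera vanish. Since $\cO_S$ is a summand of $V^*\otimes V$, we have $H^1(S,\cO_S)=0$. So $S$ is rational by Castelnuovo's criterion. The class $v=\sum t_i[V_i]$ has rank $\ch_2^\beta(\cO_x)=1$. By \eqref{euler},
$$\tfrac14K_S^2-1=\sum_{i,j}t_it_j\dim\Hom(V_i,V_j)>0.\qedhere$$
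\end{proof}

\begin{Example}\label{plane}
Let $S=\PP^2$, let $h$ be the class of a line, and let $\beta=bh$ with $-1<b<0$. Then condition (3) holds for $V=\cO\oplus\cO(1)\oplus\cO(2)$, with
$$t_0=b^2/2,\qquad t_2=(b+1)^2/2,\qquad t_1=1-t_0-t_2.$$
\end{Example}

\begin{Example}\label{quintic}
Let $S$ be the blow-up of $\PP^2$ at four general points, with the standard classes $h,e_1,\dots,e_4$. Put $L_0=\cO(h)$ and $L_i=\cO(e_i-K_S-h)$. Let $U$ be the non-split extension
$$0\to\cO(-K_S-h)\to U\to\cO(h)\to0.$$
By \cite[Section 4]{KN}, $(\cO,U,L_0,\dots,L_4)$ is a full exceptional collection in which the $L_i$ are mutually orthogonal. So $(U,L_0,\dots,L_4,\cO(-K_S))$ is also full and exceptional. Its direct sum $V$ is a tilting bundle, because the divisors
$$0,\quad K_S+2h,\quad e_i,\quad e_i-K_S-2h,\quad h,\quad h-e_i,\quad -K_S-h$$
have no higher cohomology. For $H=-K_S$ we have $\mu_{\max,H}(V(K_S))=0$ and $\mu_{\min,H}(V)\ge2$.

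Consider the classes $v=\sum t_i[V_i]$ of rank one with all $t_i>0$, in which the coefficients of $U$ and $\cO(-K_S)$ are fixed and very small. As the other five coefficients vary, $\chi(v,v)$ takes values close to $1/5$ and values close to $1$. So we can arrange that $\chi(v,v)=1/4$. By \eqref{euler} we then have $\chi(v,-)=\ch_2^\beta$, where $\beta.H$ is close to $3-5/2=1/2$. Thus $(\beta,0)\in\Omega$, and $K_S^2=5$.
\end{Example}

\subsection{Surfaces without boundary points}

\begin{Corollary}\label{closed}
The set of Arcara--Bertram stability conditions is closed in $\Stab(S)$ if and only if $S$ contains no smooth rational curve.
\end{Corollary}

\begin{proof}
Let $(\beta,\lambda)\in\Omega$ with $\lambda$ not ample. If $\lambda=0$ then $S$ is rational, so it contains a smooth rational curve. If $\lambda\ne0$, Lemma \ref{strictly-nef} gives a $\lambda$-trivial curve $C$. By Proposition \ref{rational} we have $H^1(C,\cO_C)=0$, so $C\simeq\PP^1$.

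Conversely, let $C\subset S$ be a smooth rational curve. If $C^2<0$, then $\lambda=H-(H.C/C^2)C$ is nef and big, and $C$ is the only $\lambda$-trivial curve. Since $H^1(\cO_{nC})=0$ for all $n\ge1$, Theorems \ref{main1} and \ref{main2} give a boundary point. If $C^2\ge0$, then $C$ is nef and $K_S.C<0$. So either $S$ has a $\PP^1$-fibration $f$ or $S=\PP^2$. In the first case $R^1f_*\cO_S=0$, and the same theorems apply to the class of a fibre. The second case is covered by Example \ref{plane}.
\end{proof}

\end{document}
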